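# Closed Subgroups of the Diffeomorphism Group of a Non-Compact Orbifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmeding showed that the diffeomorphism group of a second countable reduced orbifold is a $C^0$-regular Lie group modeled on the compactly supported orbisections. We extend this theorem from the full group to every transitive closed subgroup, without compactness assumptions. In particular, the volume preserving diffeomorphisms of a non-compact manifold or orbifold form a $C^0$-regular Lie group. We also show that the extension to arbitrary closed subgroups is false on every non-compact orbifold of dimension at least two.

## Introduction and Statement of Results

Most diffeomorphism groups in geometry are closed subgroups of a full diffeomorphism group. On compact manifolds, the groups preserving a volume form, a symplectic form or a contact structure were made into Lie groups in the work of Ebin and Marsden [EM], Omori [Om] and Hamilton [Ham]. On non-compact manifolds, the constructions we know of rely on normal forms which linearize the defining equation. This works for symplectic and contact structures [KM, §43] and for certain Poisson structures [Sm], whereas the volume preserving case in [KM] assumes compactness. General results on subgroups, such as [Le] and [Ey], need additional hypotheses on the subalgebra (see [Ne] and [GN] for surveys).

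Let $Q$ be a second countable reduced orbifold. Schmeding [Sch, Theorems A, C and D] proved that $G:=\operatorname{Diff}_{\rm Orb}(Q)$ is a $C^0$-regular Lie group whose Lie algebra $\mathfrak g$ is the space of compactly supported orbisections. He also found Lie subgroups defined by support conditions. Later work concerns stronger regularity for manifolds [Gl2] and the relation of $G$ to the frame bundle [RS]. We ask to which closed subgroups $H\subseteq G$ Schmeding's theorems extend. The candidate for the model space is
$$L(H):=\{X\in\mathfrak g\mid \exp(\mathbb RX)\subseteq H\},$$
with the topology induced by $\mathfrak g$.

The topology of $H$ itself has to be refined in general, since $H$ need not be locally path-connected ([MNR], [Ma]). We call $H$ an *initial Lie subgroup* if it has a Lie group structure for which a map from a locally convex manifold to $H$ is smooth if and only if it is smooth as a map to $G$. There is at most one such structure.

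On a connected manifold, we call $H$ *transitive* if $L(H)$ spans every tangent space. On an orbifold, the corresponding condition is imposed in charts (Definition 1.3). The group $G$ itself is transitive in this sense.

**Theorem A** *Every transitive closed subgroup $H$ of $\operatorname{Diff}_{\rm Orb}(Q)$ is an initial Lie subgroup. Its Lie algebra is the topological Lie algebra $L(H)$, and it is $C^0$-regular. Moreover, $G$ has a local parametrization $\Phi$ at the identity whose restriction to $L(H)$ is a local parametrization of $H$.*

This applies to the group preserving a smooth positive density (if $\dim Q\geq2$), a symplectic form or a contact structure. As far as we know, it is new already for the volume preserving diffeomorphisms of a non-compact manifold.

Theorem A follows from a linear criterion. Call $L(H)$ *tame* if it is invariant under a decomposition of Littlewood–Paley type which preserves supports in the members of a compact exhaustion (Definition 1.4).

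**Theorem B** *The conclusions of Theorem A hold for every closed subgroup $H$ for which $L(H)$ is tame.*

This covers intransitive groups as well (Remark 2.3). One would like to omit the hypothesis altogether, but this is impossible.

**Theorem C** *Let $Q$ be non-compact and $\dim Q\geq2$. Then $G$ contains a closed metabelian subgroup $H$ which admits no Lie group structure such that $H\to G$ is smooth and $\exp\colon L(H)\to H$ is continuous. In particular, $H$ is not an initial Lie subgroup.*

The first example of a non-initial subgroup of an infinite dimensional Lie group is due to Glöckner [Gl1]. Our results do not characterize the closed subgroups which are initial. They also leave the following question open.

**Open Problem:** Is every closed subgroup of $G$ a Lie group modeled on $L(H)$ with some finer locally convex topology?

The parametrization in Theorem A is the infinite product $\Phi(X)=\exp(X_0)\exp(X_1)\cdots$, where $X_j$ is the part of $X$ of frequency $2^j$. It is a version of the coordinates of the second kind, which were used for analytic pseudogroups in [RK]. The difficulty in the non-compact case is that smoothing enlarges supports. Inverting $\Phi$ repeats this enlargement infinitely often, which could destroy compactness of the support. We therefore construct smoothing operators which preserve $L(H)$ and move supports only inwards. We use Gårding's smoothing of vectors in a representation, de Rham's composition of local regularizations [dR], an identity in the spirit of Bony's paralinearization [Bo], and the Nash–Moser iteration.

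Section 1 fixes the notation. In Section 2 we prove that transitive groups have tame Lie algebras. Theorem B, and with it Theorem A, is proved in Section 3, and Theorem C in Section 4. The Nash–Moser step is carried out in the appendix.

## 1 Preliminaries and Notation

**1.1. Conventions** Smoothness is meant in Keller's sense, as in [Sch]. Let $n=\dim Q$, and fix a complete Riemannian metric on $Q$. We identify orbisections with their canonical lifts to charts. We write $\|X\|_{k,A}$ for the $C^k$-norm on $A$, and $\|X\|_k$ if $A=Q$. For a locally finite cover by compact sets $A_i$, the sets
$$\{X\in\mathfrak g\mid \|X\|_{k_i,A_i}<\varepsilon_i\text{ for all }i\}\qquad(k_i\in\mathbb N_0,\ \varepsilon_i>0)$$
form a basis of zero-neighborhoods in $\mathfrak g$. The elements of a compact subset of $\mathfrak g$ are supported in a common compact set.

Let $\delta f=f^{-1}df$ denote the left logarithmic derivative. By [Sch, Theorem D], each $\gamma\in C([0,1],\mathfrak g)$ is the logarithmic derivative of a unique $C^1$-curve $\operatorname{Evol}(\gamma)$ starting at the identity, and $\operatorname{evol}(\gamma):=\operatorname{Evol}(\gamma)(1)$ depends smoothly on $\gamma$. In charts, $\operatorname{Evol}(\gamma)(t)$ is the time-$t$ flow of $u\mapsto\gamma(t-u)$ (cf. [Sch, §5.4]). The adjoint action is the push-forward. The symbol $[\cdot,\cdot]$ denotes the usual bracket of vector fields.

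On balls in $\mathbb R^n$ we use the standard interpolation, product and composition estimates for $C^k$-norms [Ham, II.2.2]. Together with Gronwall's lemma they give the following. If $g$ is the flow of a time-dependent vector field $Y_t$ and $\int\|Y_t\|_1\,dt$ is small, then
$$\|g-\mathrm{id}\|_l\le C_l\int\|Y_t\|_l\,dt,\qquad |g(x)-x|\le2\int|Y_t(x)|\,dt,\tag{1.1}$$
$$\|g^*V-V\|_l\le C_l\big(\|g-\mathrm{id}\|_1\|V\|_{l+1}+\|g-\mathrm{id}\|_{l+1}\|V\|_1\big).\tag{1.2}$$
In the first inequality, the norm of $Y_t$ is needed only at the points reached at time $t$.

**1.2. Lemma** *Let $H\subseteq G$ be a closed subgroup. Then $L(H)$ is a closed $\operatorname{Ad}(H)$-invariant subalgebra. If $f$ is a $C^1$-map to $G$ with image in $H$, then $\delta f$ takes values in $L(H)$.*

*Proof.* A $C^0$-regular Lie group has the strong Trotter property [Han]: for each $C^1$-curve $c$ starting at the identity, $c(t/N)^N\to\exp(tc'(0))$. Hence $c'(0)\in L(H)$ if $c$ lies in $H$, which proves the last assertion. Applying this to $\exp(tX)\exp(tY)$ shows that $L(H)$ is a vector space. It is clearly closed and $\operatorname{Ad}(H)$-invariant, and differentiation shows that it is a subalgebra. ∎

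**1.3. Definition** A closed subgroup $H\subseteq G$ is *transitive* if one of the following holds.

(a) $Q$ is a connected manifold and $L(H)$ spans every tangent space.

(b) Each point of $Q$ is the center of a chart $(\mathbb R^n,\Gamma)$, with $\Gamma$ fixing $0$, for which there is a closed $\Gamma$-invariant subalgebra $\mathcal L\subseteq\mathfrak X(\mathbb R^n)$ with the following properties. Here $\mathcal L_c$ denotes the compactly supported elements of $\mathcal L$.

- $\mathcal L$ contains the lifts of the elements of $L(H)$.
- The $\Gamma$-invariant elements of $\mathcal L_c$, extended by zero, belong to $L(H)$.
- $\mathcal L_c$ spans every tangent space, and the flows of its elements preserve $\mathcal L$.

For $H=G$, condition (b) holds with $\mathcal L=\mathfrak X(\mathbb R^n)$. For the group preserving a density ($n\ge2$), a symplectic form or a contact structure, let $\mathcal L$ consist of all infinitesimal automorphisms in the chart. Spanning elements of $\mathcal L_c$ are obtained from compactly supported $(n-2)$-forms, Hamiltonians and contact Hamiltonians, respectively.

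**1.4. Definition** Let $\emptyset=K_0\subseteq K_1\subseteq\cdots$ be compact sets whose interiors cover $Q$, and let $\mathfrak g_m$ be the space of orbisections supported in $K_m$. A *dyadic decomposition* is a sequence of linear maps $\Delta_j\colon\mathfrak g\to\mathfrak g$, $j\ge0$, with $\sum_j\Delta_jX=X$ for all $X$, such that:

(D1) The support of $\Delta_jX$ lies within distance $2^{-j}$ of the support of $X$.

(D2) $\Delta_j\mathfrak g_m\subseteq\mathfrak g_m$ for all $j$ and $m$.

(D3) For each $m$ there is $r\in\mathbb N$ such that, for all $j,k,l\geq0$ and $X\in\mathfrak g_m$,
$$\|\Delta_jX\|_l\le C_{m,k,l}\,2^{j(l-k+r)}\|X\|_k .$$

A closed subspace of $\mathfrak g$ is *tame* if it is invariant under a dyadic decomposition, for some choice of exhaustion and complete metric.

## 2 Dyadic Decompositions for Transitive Groups

We first show that a transitive algebra of compactly supported vector fields admits cut-offs, up to compact fibres.

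**2.1. Proposition** *Let $M$ be a connected non-compact manifold. Let $\mathfrak k$ be a Lie algebra of compactly supported vector fields which spans every tangent space and is invariant under the flows of its elements. Then there is a proper surjective submersion $\pi\colon M\to B$ such that:*

*(a) Every $Z\in\mathfrak k$ projects to a vector field $\bar Z$ on $B$.*

*(b) For $Z\in\mathfrak k$, $x\in M$ and each open neighborhood $O$ of $\pi(x)$, there is $Z'\in\mathfrak k$ which is supported in $\pi^{-1}(O)$ and equals $Z$ near $x$.*

*Proof.* The group $H_0$ generated by the flows has open orbits, so it acts transitively. Fix $x$, let $P$ be its stabilizer, and choose $Z_1,\dots,Z_n\in\mathfrak k$ forming a basis at $x$. Put $h_s=\exp(s_1Z_1)\cdots\exp(s_nZ_n)$. Then $s\mapsto h_s(x)$ is a local diffeomorphism at $0$. In particular, invariant distributions and invariant families of subspaces of jet bundles are smooth subbundles.

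**Step 1: The fibration.** Choose a compact set $L$ containing the supports of the $Z_a$, such that $M\setminus L$ has no relatively compact component. We claim that every compact $P$-invariant set $C$ lies in $L$.

If $h\in H_0$ moves $x$ only slightly, then $hC=h_sC$ for some $s$, and this set agrees with $C$ outside $L$. Apply this to products of short flows of fields spanning the tangent space at a point of $C\setminus L$. It follows that $C\setminus L$ is open. It is also closed in $M\setminus L$ and relatively compact, so it is empty.

Thus there is a largest compact $P$-invariant set $F(x)$. It contains $x$, and $F(hx):=hF(x)$ is well defined. The union of the $F(y)$ for $y\in F(x)$ is $P$-invariant and relatively compact. Hence $F(y)\subseteq F(x)$ for these $y$. By compactness and Zorn's lemma, one of the sets $F(y)$ is minimal among them. By transitivity all of them are, so they form an invariant partition of $M$.

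The diffeomorphisms of $M$ preserving $F(x)$ act transitively on $F(x)$. A compact set with this property is a $C^1$-submanifold [RSS]. The tangent spaces of the sets $F(y)$ form an invariant distribution, so these submanifolds are smooth. Locally in its first variable, the equivalence relation is parametrized by $(s,y)\mapsto(h_sx,h_sy)$ with $y\in F(x)$. It is therefore a closed submanifold of $M\times M$ on which the projections are submersions. By Godement's criterion, the quotient map $\pi\colon M\to B$ is a submersion onto a manifold. It is proper and satisfies (a). The manifold $B$ is connected and non-compact.

**Step 2: A bracket generating distribution.** Put $b=\pi(x)$. Suppose that $B$ carries an invariant foliation of positive codimension. Some $\bar Z$ is not tangent to it at $b$, and is then nowhere tangent to it along the leaf through $b$. So this leaf is relatively compact. The preimage of its closure is compact and $P$-invariant, whence the leaf is $\{b\}$. Consequently, every non-zero invariant distribution on $B$ is bracket generating.

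For $b'\in B$, let $V_{b'}$ be the span of the vectors $d^2\bar Y_{b'}(v,w)$, where $v,w\in T_{b'}B$ and $Y\in\mathfrak k$ is such that the $1$-jet of $\bar Y$ vanishes at $b'$. This defines an invariant distribution $V$. If $V=0$, then the $2$-jet of each $\bar Y$ is a smooth linear function of its $1$-jet. The $1$-jet then satisfies a homogeneous linear differential equation along every curve. Since $\bar Y$ has compact support, it vanishes, contrary to transitivity. Hence $V$ is bracket generating.

**Step 3: Small supports.** Call a compact set $C\subseteq M$ *sufficient* if, for each neighborhood $N$ of $C$, the vectors $\bar Z(b)$ with $Z\in\mathfrak k$ supported in $N$ span $T_bB$. The set $L$ is sufficient.

Let $C_1,C_2$ be sufficient, and let $N$ be an open neighborhood of $C_1\cap C_2$. Choose compact neighborhoods $N_i$ of $C_i$ with $N_1\cap N_2\subseteq N$. For $Z_i\in\mathfrak k$ supported in $N_i$ and $Y\in\mathfrak k$, the field $[Z_1,[Z_2,Y]]$ is supported in $N_1\cap N_2$. If the $1$-jet of $\bar Y$ vanishes at $b'$, the projection of this field has the value $d^2\bar Y_{b'}(\bar Z_1,\bar Z_2)$ there.

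Thus the elements of $\mathfrak k$ supported in $N_1\cap N_2$ project to a Lie algebra whose values contain $V$ near $b$. Its rank is locally constant at points arbitrarily close to $b$. At such points it spans an involutive distribution containing $V$, hence the whole tangent space. Conjugating by $h_s^{-1}$ for a suitable small $s$, we obtain fields supported in $N$ which span $T_bB$. So $C_1\cap C_2$ is sufficient.

By compactness, the intersection of all sufficient sets is sufficient. It is $P$-invariant and therefore lies in $F(x)$. Since $x$ was arbitrary, for each open $O\subseteq B$ the elements of $\mathfrak k$ supported over $O$ span $TB$ on $O$.

**Step 4: Proof of (b).** By Step 3, the flows of the elements supported over $O$ or over $B\setminus\{b\}$ generate a group which is transitive on $B$. Choose a product $h=k_1\cdots k_p$ of such flows which moves a point outside $\pi(\operatorname{supp}Z)$ to $b$. Then $\operatorname{Ad}(h)Z$ vanishes near $x$, and
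$$Z-\operatorname{Ad}(h)Z=\sum_{i=1}^p(1-\operatorname{Ad}(k_i))\operatorname{Ad}(k_{i+1}\cdots k_p)Z .$$
Each summand lies in $\mathfrak k$, and it is supported over $O$ or vanishes near $x$. Let $Z'$ be the sum of those supported over $O$. ∎

If $M=\mathbb R^n$, then $\pi$ is a diffeomorphism. Indeed, $\pi$ is a fibre bundle by Ehresmann's theorem, and a fibre bundle with total space $\mathbb R^n$ and compact fibres has points as fibres [BS].

**2.2. Proposition** *If $H$ is a transitive closed subgroup, then $L(H)$ is tame.*

*Proof.* Choose a smooth proper function $\phi\colon Q\to[0,\infty[$. In case (a) of Definition 1.3 with $Q$ non-compact, let it factor through the map $\pi$ associated with $L(H)$. Choose regular values $c_1<c_2<\cdots$ tending to infinity, and put $K_m=\{\phi\le c_m\}$. If $Q$ is compact, take $c_1>\max\phi$. Let $\Sigma$ be the union of the level sets $\phi^{-1}(c_m)$.

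**Step 1: Local data.** Fix $x\in Q$. In case (a) we work on $Q$ with $\mathfrak k=L(H)$. In case (b) we work in the chart centered at $x$ with $\mathfrak k=\mathcal L_c$. Choose $Z_1,\dots,Z_n\in\mathfrak k$ forming a basis at $x$. If $x\in\Sigma$, arrange that $Z_a\phi(x)>0$ for all $a$. Proposition 2.1 provides $Z_a'\in\mathfrak k$, equal to $Z_a$ near $x$, such that:

- $\operatorname{supp}Z'_a\subseteq\{|\phi-\phi(x)|<1\}$;
- if $x\in\Sigma$, then $Z_a\phi>0$ on $\operatorname{supp}Z_a'$;
- if $x\notin\Sigma$, then $\operatorname{supp}Z_a'$ does not meet $\Sigma$.

In case (a) we have used that $Z_a\phi$ is constant on the fibres of $\pi$. For compact $Q$, we may simply take $\phi=0$ and $Z_a'=Z_a$.

**Step 2: Local operators.** Choose $\beta_j\in C_c^\infty(]0,1[)$ with integral $1$ whose moments of orders $1,\dots,N_j$ vanish. Let $N_j\to\infty$ so slowly that $\|\beta_j\|_l\le C_l2^j$ for all $l$. For a small $\tau>0$ and $t=\tau2^{-j}$, define
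$$T_{a,j}X:=X+\Big[Z_a',\ \int_0^1\beta_j(u)\int_0^{tu}\exp(sZ_a)^*X\,ds\,du\Big].$$
Put $T^x_j=T_{1,j}\cdots T_{n,j}$. In case (b), average the result over $\Gamma$ and extend it by $X$ outside the chart. Then $T_j^x$ is an operator on $\mathfrak g$ which preserves $L(H)$. The field $T_j^xX-X$ is supported in a compact set $N_x\subseteq\{|\phi-\phi(x)|<1\}$ independent of $X$ and $j$.

For small $\tau$, the operator $T_j^x$ preserves every $\mathfrak g_m$. Indeed, a trajectory of $Z_a$ which starts near $\operatorname{supp}Z_a'$ and outside $K_m$ stays outside $K_m$ for times in $[0,\tau]$.

Let $\|\cdot\|_{H^k}$, $k\in\mathbb Z$, denote Sobolev norms on a large compact set, defined in finitely many charts. Expand $\exp(sZ_a)^*X$ in $s$ by Taylor's formula. For large $j$ the polynomial terms vanish by the moment conditions. We obtain
$$\|(T_{a,j}-1)X\|_{H^l}\le C2^{j(l-k+1)}\|X\|_{H^k}\qquad(k\geq l+1).\tag{2.1}$$
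In particular, the maps $T_{a,j}\colon H^{l+1}\to H^l$ are bounded uniformly in $j$.

Where $Z_a'=Z_a$, we have $T_{a,j}X=\int\beta_j(u)\exp(tuZ_a)^*X\,du$. Hence, near $x$, the operator $T_{1,j}\cdots T_{n,j}$ averages the pull-backs of $X$ by the maps $k_u=\exp(tu_nZ_n)\cdots\exp(tu_1Z_1)$. For small $\tau$ we can substitute $y'=k_u(y)$. This gives a smooth kernel, supported in $|y-y'|\le Ct$, whose derivatives of order $p$ are bounded by $C2^{jn}t^{-n-p}$. For $k>0$, we let $k$ derivatives fall on $X$ before substituting. It follows that, on an open neighborhood $O_x\subseteq N_x$ of $x$ which is independent of small $\tau$,
$$\|T_j^xX\|_{H^l(O_x)}\le C2^{j(l-k+n)}\|X\|_{H^k}\qquad(l\geq\max(k,0)).\tag{2.2}$$

**Step 3: Composition.** Choose points $x_1,x_2,\dots$ such that the sets $N_{x_i}$ are locally finite and suitable open sets $O_i'\Subset O_{x_i}$ cover $Q$. Put
$$S_j=\cdots T_j^{x_2}T_j^{x_1},\qquad S_{-1}=0,\qquad\Delta_j=S_j-S_{j-1}.$$
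On each $\mathfrak g_m$, only finitely many factors differ from the identity. So $\Delta_j$ is well defined, preserves $L(H)$ and satisfies (D2).

Choose the numbers $\tau=\tau_i$ so small that (D1) holds and that, for each $i$, the factors of $S_j$ together carry no support from $Q\setminus O_{x_i}$ to $\overline{O_i'}$. By local finiteness, the last requirement imposes finitely many conditions on each $\tau_i$.

Fix $m$, and let $p$ be the number of factors $T_{a,j}$ which act on $\mathfrak g_m$. On $O_i'$, apply (2.2) to the factor $T_j^{x_i}$ and the uniform bounds to the remaining factors. This gives
$$\|S_jX\|_{H^l}\le C2^{j(l-k+n+2p)}\|X\|_{H^k}\qquad(0\le k\le l).$$
A telescoping sum and (2.1) give
$$\|S_jX-X\|_{H^l}\le C2^{j(l-k+p+1)}\|X\|_{H^k}\qquad(k>l+p).$$
For $l<k\le l+p$, use the first estimate with $k=l$. Sobolev's inequality now yields (D3) and $\sum_j\Delta_jX=X$. ∎

**2.3. Remark** The proof also gives intransitive examples.

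(a) In case (a) of Definition 1.3, the $\Delta_j$ preserve every closed $\operatorname{Ad}(H)$-invariant subspace of $\mathfrak g$. So every closed subgroup normalized by $H$ has a tame Lie algebra.

(b) In case (b), let a compact Lie group act smoothly on $Q$ and normalize $H$. Choose $\phi$ and the metric invariant, and average the $\Delta_j$ over the group. It follows that the equivariant elements of $H$ form a closed subgroup with a tame Lie algebra.

## 3 Lie Group Structure on Closed Subgroups

Throughout this section, we fix a dyadic decomposition and write $X_j=\Delta_jX$.

### An adapted parametrization

**3.1. Construction** Choose concentric closed balls $D_i^1\Subset D_i^2\Subset D_i^3$ in orbifold charts with domains in $\mathbb R^n$, such that:

- the images $A_i$ of the $D_i^1$ form a locally finite cover of $Q$;
- the image of $D_i^3$ has diameter at most $1$;
- on $D_i^3$, the Euclidean and Riemannian lengths of vectors differ by a factor of at most $2$.

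The closed $3$-neighborhoods $A_i'$ of the $A_i$ are compact and locally finite. We omit the index $i$ when working in one chart, and constants $C$ may depend on $i$.

Multiplying $X$ by cut-off functions, we deduce from (D1) and (D3) that there is $r=r_i\in\mathbb N$ with
$$\|X_j\|_{l,D^3}\le C2^{j(l-k+r)}\|X\|_{k,A'}\qquad(j\geq 0),\tag{3.1}$$
$$\|X_j\|_{l,D}\le C2^{j(l-k+r)}\|X\|_{k,D'}\qquad(j\geq j_0(D,D')),\tag{3.2}$$
where $D\Subset D'\subseteq D^3$ are balls. By (D2), the values of $X_j$ outside $K_m$ depend only on those of $X$ outside $K_m$. Apply (3.1) to $\chi X$, where $0\le\chi\le1$ equals $1$ outside $K_m$ and is supported arbitrarily close to $Q\setminus K_m$. We obtain, with $C$ independent of $m$,
$$|X_j(x)|\le C2^{jr}\|X\|_{0,Q\setminus K_m}\qquad\text{for }x\in D^3\text{ over }Q\setminus K_m.\tag{3.3}$$

Choose continuous functions $0\le\lambda_j\le C2^j$ with integral $1$, supported in $]1-2^{-j},1-2^{-j-1}[$. By (3.1), the formula $\Lambda X(t)=\sum_j\lambda_j(t)X_j$ defines a continuous linear map $\Lambda\colon\mathfrak g\to C([0,1],\mathfrak g)$, and the series converges uniformly in $t$. Hence
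$$\Phi(X):=\operatorname{evol}(\Lambda X)=\lim_{j\to\infty}\exp(X_0)\cdots\exp(X_j)$$
is smooth. Write $\omega_X\xi=\delta\Phi(X)\xi$. Differentiating the finite products and passing to the limit gives
$$\omega_X\xi=\xi+R_X\xi,\qquad R_X\xi=\sum_j\int_0^1(g_{j,t}^*-1)\xi_j\,dt,\tag{3.4}$$
where $g_{j,t}=\exp(tX_j)\exp(X_{j+1})\exp(X_{j+2})\cdots$.

Finally, put
$$U=\{X\in\mathfrak g\mid\|X\|_{2r_i+3,A_i'}<\eta_i\text{ for all }i\}.$$
The numbers $\eta_i\le1$ will be decreased finitely many times. For $X\in U$ we have
$$\|X_j\|_{l,D^3}\le C_l\,\eta\,2^{j(l-r-3)}.\tag{3.5}$$
For small $\eta$, all the products of flows above therefore map $D^2$ into $D^3$ and are $C\eta$-close to the identity in $C^2$. In a chart, $\Phi(X)$ always denotes this lift.

**3.2. Lemma** *If the $\eta_i$ are small enough, the following holds for $X,X'\in U$.*

*(a) $\|R_X\xi\|_{l,A}\le C_l\|X\|_{l+2r+3,A'}\|\xi\|_{0}$.*

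*(b) $\omega_X$ is bijective, and $(X,\xi)\mapsto\omega_X^{-1}\xi$ is smooth on $U\times\mathfrak g$. Each closed subspace preserved by $\omega_X$ is preserved by $\omega_X^{-1}$.*

*(c) $\|X-X'\|_0\le4\sup_i\|\Phi(X)-\Phi(X')\|_{0,D_i^1}$, and $\Phi|_U$ is injective.*

*Proof.* (a) Let $k=l+2r+3$. For $p\le l+1$, (1.1) and (3.1) give
$$\|g_{j,t}-\mathrm{id}\|_p\le C2^{j(p-k+r)}\|X\|_{k,A'},\qquad\|\xi_j\|_p\le C2^{j(p+r)}\|\xi\|_0.$$
By (1.2), the $j$-th term of (3.4) is bounded in $C^l$ by $C2^{-j}\|X\|_{k,A'}\|\xi\|_0$.

(b) By (a) we may assume $\|R_X\xi\|_0\le\frac1{100}\|\xi\|_0$. Choose $m$ with $X,\xi\in\mathfrak g_m$. Then $R_X$ preserves $\mathfrak g_m$ by (D2), and (a) shows that $\sum_p(-R_X)^p\xi$ converges in $\mathfrak g_m$. This proves bijectivity and the assertion on subspaces.

Put $\zeta=\omega_X^{-1}\xi$, fix $(X^0,\xi^0)$ with corresponding $\zeta^0$, and let $e=\xi-\omega_X\zeta^0$. Then
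$$\zeta-\zeta^0=e-R_X(\zeta-\zeta^0),\qquad\|\zeta-\zeta^0\|_0\le2\|e\|_0.$$
As $(X,\xi)\to(X^0,\xi^0)$, we have $e\to0$ in $\mathfrak g$. By (a), for each continuous seminorm $p$ on $\mathfrak g$ there is a continuous seminorm $q$ with $p(R_XY)\le q(X)\|Y\|_0$. Hence $\zeta\to\zeta^0$. Smoothness now follows by induction from the identity $\omega_{X'}^{-1}-\omega_X^{-1}=-\omega_{X'}^{-1}(\omega_{X'}-\omega_X)\omega_X^{-1}$.

(c) Let $\xi=X'-X$ and $g_t=\Phi(X+t\xi)$. In a chart we have $\dot g_t=Dg_t\cdot\omega_{X+t\xi}\xi$. For small $\eta$, this differs from $\xi$ on $D^1$ by at most $\frac14\|\xi\|_0$. Integration gives the inequality. If $\Phi(X)=\Phi(X')$ in $G$, the lifts differ by an element of the chart group which moves the points of $D^1$ by at most $C\eta$. For small $\eta$ this element is trivial, so $X=X'$. ∎

The next lemma controls $X$ locally in terms of $\Phi(X)$. Part (a) is the place where (D2) prevents the support from spreading.

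**3.3. Lemma** *If the $\eta_i$ are small enough, the following holds for $X\in U$ and $g=\Phi(X)$.*

*(a) $\|X\|_{0,Q\setminus K_m}\le8\sup|g(x)-x|$, where $x$ runs through the points of all $D_i^1$ which lie over $Q\setminus K_m$.*

*(b) $\|X\|_{k,A}\le C_k\big(\|g-\mathrm{id}\|_{k,D^2}+\|X\|_{0,A'}^{1/2}\big)$ for all $k$.*

*Proof.* In a chart, put
$$p_j=\exp(X_0)\cdots\exp(X_{j-1}),\qquad B_j=(Dp_j)^{-1},\qquad q_j=B_j(p_{j+1}-p_j)-X_j,$$
with $p_0=\mathrm{id}$. Summation by parts gives
$$X=(g-\mathrm{id})+\sum_{j\geq1}(B_j-B_{j-1})(g-p_j)-\sum_{j\geq0}q_j.\tag{3.6}$$
With $F_j=Dp_j\cdot X_j$, we have
$$p_{j+1}-p_j=\int_0^1F_j\circ\exp(tX_j)\,dt,\qquad q_j=B_j\int_0^1(1-t)\,(DF_j\cdot X_j)\circ\exp(tX_j)\,dt.$$

Use the scaled norms $\|f\|_{l;j}=\max_{p\le l}2^{-pj}\|f\|_p$. Up to constants independent of $j$, they are submultiplicative and are not increased by composition with $\exp(tX_j)$. By (1.1) and (3.5), the scaled norms of $Dp_j$, $B_j$ and $B_{j+1}$ are bounded, and $\|F_j\|_{l;j}\le C_l\eta2^{-(r+3)j}$. Consequently
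$$\|B_{j+1}-B_j\|_{l;j}\le C_l\eta2^{-(r+2)j},\qquad\|q_j\|_{l;j}\le C_l\eta2^{-(r+2)j}\|X_j\|_{l;j}.\tag{3.7}$$
The last norm is needed only along the trajectories of $X_j$ involved. Since $|X_j(\exp(tX_j)x)|\le2|X_j(x)|$, we also have
$$|q_j(x)|\le C\eta2^{-(r+2)j}|X_j(x)|.$$

(a) By (1.1), $|g(x)-p_j(x)|\le|g(x)-x|+2\sum_{p<j}|X_p(x)|$. Insert this and (3.3) into (3.6). For $x$ over $Q\setminus K_m$ we obtain
$$|X(x)|\le(1+C\eta)\,|g(x)-x|+C\eta\,\|X\|_{0,Q\setminus K_m}.$$
Choose each $\eta_i$ so that $C\eta\le\frac14$, pass to Riemannian lengths and take the supremum.

(b) Let $k\geq r+1$, and let $D\Subset D''\Subset D'\subseteq D^2$ be balls. Put $N=\|X\|_{k,D'}+\|X\|_{0,A'}$. Choose $j_0$ so large that (3.2) applies to $D''\Subset D'$ and that products of the flows of the $X_j$ with $j\geq j_0$ move $D$ only within $D''$. Then
$$\|X_j\|_l\le C_lN2^{j(l-k+r)}$$
holds on $D''$ for $j\geq j_0$. For the finitely many $j<j_0$ it holds on $D^3$, by (3.1) applied with the $C^0$-norm of $X$.

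In $p_j$ and $g$, the factors of large index act first. So (1.1) and (3.7) give, on $D$,
$$\|q_j\|_{k+1}\le CN2^{-j},\qquad\|g-p_j\|_0\le CN2^{-(k-r)j},$$
$$\|g-p_j\|_{k+1}\le\|g-\mathrm{id}\|_{k+1}+CN2^{(r+1)j}.$$
By (3.7) and the product estimate,
$$\|(B_j-B_{j-1})(g-p_j)\|_{k+1,D}\le C2^{-j}\big(\|g-\mathrm{id}\|_{k+1,D}+N\big).$$
Hence (3.6) yields
$$\|X\|_{k+1,D}\le C\big(\|g-\mathrm{id}\|_{k+1,D}+\|X\|_{k,D'}+\|X\|_{0,A'}\big).$$
Iterate this on finitely many balls between $D^1$ and $D^2$. It remains to note that $\|X\|_{r+1,D^2}\le C\|X\|_{0,A'}^{1/2}$ by interpolation, because $X\in U$. ∎

### Inverting the parametrization

**3.4. Proposition** *There are an open zero-neighborhood $W\subseteq\mathfrak g$ and a continuous map $F\colon C([0,1],W)\to U$ with $\Phi\circ F=\operatorname{evol}$. If $H$ is a closed subgroup such that $L(H)$ is invariant under the $\Delta_j$, then $F$ maps curves in $W\cap L(H)$ into $L(H)$.*

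*Proof.* Call $X\in C^1([0,1],U)$ a *solution* for $\gamma$ if $X(0)=0$ and $\omega_{X(t)}\dot X(t)=\gamma(t)$. In this case $\Phi(X(t))=\operatorname{Evol}(\gamma)(t)$.

Choose $W$ absolutely convex, and so small in $C^1$ on each $D_i^3$ that the flows of curves in $W$ map $D_i^2$ into $D_i^3$ and satisfy (1.1). The lift of $\Phi(X(t))$ is then the flow lift of $\operatorname{Evol}(\gamma)(t)$, since both depend continuously on $t$ and start at the identity.

Let $m(i)$ be the largest $m$ with $K_m\cap A_i'=\emptyset$. By Lemma 3.3 and (1.1), every solution for a curve $\gamma$ in $W$ satisfies
$$\|X(t)\|_{k,A_i}\le C_{i,k}\sup_s\Big(\|\gamma(s)\|_{k,A_i'}+\|\gamma(s)\|_{0,Q\setminus K_{m(i)}}^{1/2}\Big).\tag{3.8}$$
The families $(A_i')_i$ and $(Q\setminus K_{m(i)})_i$ are locally finite. Hence, after shrinking $W$, all solutions for curves in $W$ take values in $\frac12U$.

**Existence.** Let $\gamma$ be a curve in $W\cap L(H)$, where $H=G$ is allowed. It lies in $\mathfrak h_m:=L(H)\cap\mathfrak g_m$ for some $m$. For $X\in\mathfrak h_m$, the elements $g_{j,t}$ and $\Phi(X)$ belong to the closed group $H$ and are supported in $K_m$. So $\operatorname{Ad}(\Phi(X))^{\pm1}$ and $\omega_X$ preserve $\mathfrak h_m$, and so does $\omega_X^{-1}$ if $X\in U$.

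Let $I$ be the set of $\tau\in[0,1]$ for which $\tau\gamma$ has a solution in $\mathfrak h_m$. It contains $0$, and it is open by Lemma A.1. By (3.8) and Lemma 3.2, the solutions for $\tau\in I$ and their time derivatives are bounded in the Montel space $\mathfrak h_m$. If $\tau_p\in I$ converges to $\tau$, a subsequence of the solutions therefore converges uniformly. The limit lies in $\overline{\frac12U}\subseteq U$ and is a solution for $\tau\gamma$. Hence $I=[0,1]$.

We put $F(\gamma)=X(1)$. This does not depend on $H$, because $\Phi|_U$ is injective.

**Continuity.** Fix $\gamma^0$, and prescribe $k_i\in\mathbb N_0$ and $\varepsilon_i>0$ for all $i$. Both $\gamma^0$ and $F(\gamma^0)$ vanish on $Q\setminus K_{m(i)}$ for all but finitely many $i$. By (3.8) and local finiteness, there is one neighborhood of $\gamma^0$ on which
$$\|F(\gamma)-F(\gamma^0)\|_{k_i,A_i}<\varepsilon_i$$
for all these $i$.

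For the remaining $i$, (3.8) bounds $\|F(\gamma)\|_{k_i+1,A_i}$ near $\gamma^0$. Lemma 3.2 (c) and Gronwall's lemma give
$$\|F(\gamma)-F(\gamma^0)\|_0\le C\sup_t\|\gamma(t)-\gamma^0(t)\|_0.\tag{3.9}$$
Interpolation completes the proof. ∎

**3.5. Proposition** *The map $\Phi$ restricts to a $C^\infty$-diffeomorphism from an open zero-neighborhood $U'\subseteq U$ onto an open identity neighborhood $O\subseteq G$.*

*Proof.* Let $\kappa$ be a chart of $G$ with convex image, $\kappa(\mathrm{id})=0$ and $d\kappa(\mathrm{id})=\mathrm{id}$. The logarithmic derivative $\gamma_g$ of $t\mapsto\kappa^{-1}(t\kappa(g))$ depends smoothly on $g$. It lies in $C([0,1],W)$ for $g$ in an open identity neighborhood $O$. Then $\Psi(g):=F(\gamma_g)$ is a continuous inverse of the restriction of $\Phi$ to $U':=U\cap\Phi^{-1}(O)$.

Let $g_s$ be a smooth curve in $O$, and put $X=\Psi(g_0)$ and $\xi_s=\Psi(g_s)-X$. For small $s$, the $\xi_s$ form a bounded subset of some $\mathfrak g_m$, and $\|\xi_s\|_0=O(|s|)$ by (3.9). By interpolation, $|s|^{-2/3}\xi_s$ is bounded in $\mathfrak g_m$. Taylor's formula for $\xi\mapsto\kappa(g_0^{-1}\Phi(X+\xi))$ therefore gives
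$$\kappa(g_0^{-1}g_s)=\omega_X\xi_s+O(|s|^{4/3})$$
in every continuous seminorm. Thus $\xi_s/s\to\omega_X^{-1}(g_0^{-1}\dot g_0)$. This shows that
$$d\Psi(g)(g\cdot Y)=\omega_{\Psi(g)}^{-1}Y.$$
By Lemma 3.2 (b) and induction, $\Psi$ is smooth. ∎

### Proof of Theorems A and B

Let $H$ be closed and let $\mathfrak h=L(H)$ be invariant under the $\Delta_j$. Then $\Phi(\mathfrak h)\subseteq H$. Consider the open zero-neighborhood
$$U''=\{X\in U'\mid\omega_{tX}X\in W\text{ for all }t\in[0,1]\}.$$

*Claim.* Let $f\colon P\to G$ be a $C^1$-map from a manifold, with image in $H$, and let $f(p_0)=\Phi(X)$ with $X\in U''\cap\mathfrak h$. Then $f$ maps a neighborhood of $p_0$ into $\Phi(U''\cap\mathfrak h)$.

To prove this, work in a convex chart of $P$ with $p_0=0$. The curve
$$t\longmapsto\Phi(tX)\,f(0)^{-1}f(tp)$$
lies in $H$ and joins the identity to $f(p)$. Its logarithmic derivative $\gamma_p$ takes values in $\mathfrak h$ by Lemma 1.2. It depends continuously on $p$, and $\gamma_0(t)=\omega_{tX}X\in W$. For $p$ near $0$, Proposition 3.4 gives $f(p)=\Phi(F(\gamma_p))$, where $F(\gamma_p)\in\mathfrak h$ is close to $X$. This proves the claim.

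Now parametrize $H$ by the maps $h\cdot\Phi|_{U''\cap\mathfrak h}$, $h\in H$. By the claim, the transition maps have open domains. They are smooth by Proposition 3.5, because $\mathfrak h$ is closed in $\mathfrak g$. So $H$ is a manifold modeled on $\mathfrak h$. Its inclusion into $G$ is smooth, and in particular $H$ is Hausdorff.

The same argument shows that a smooth (respectively $C^1$) map to $G$ with image in $H$ is smooth (respectively $C^1$) as a map to $H$. Applied to multiplication and inversion, this makes $H$ an initial Lie subgroup. Since $d\Phi(0)=\mathrm{id}$, its Lie algebra is $\mathfrak h$.

Let $\gamma\in C([0,1],\mathfrak h)$. Subdivide $[0,1]$ so finely that the rescaled pieces of $\gamma$ lie in $W$. Proposition 3.4 then shows that $\operatorname{Evol}(\gamma)$ lies in $H$. It is therefore a $C^1$-curve in $H$, and $\operatorname{evol}\colon C([0,1],\mathfrak h)\to H$ is smooth. Hence $H$ is $C^0$-regular.

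This proves Theorem B. Theorem A follows by Proposition 2.2. ∎

## 4 A Closed Subgroup Which Is Not Initial

We prove Theorem C. We construct elements with two logarithms, each of which is small in a different sense, such that no path to these elements is small in both senses.

**4.1. Construction** Choose a locally finite sequence of disjoint closed balls $B_0,B_1,\dots$ in the non-singular part of $Q$. For each $\alpha=(a,b,i)\in\mathbb N^3$, choose open sets $T_\alpha\subseteq B_0$ and $T_\alpha'\subseteq B_a$ diffeomorphic to $(\mathbb R/2\pi\mathbb Z)\times\mathbb R^{n-1}$, with coordinates $(\vartheta,y)$. Let all these sets be disjoint.

Fix non-zero functions $\chi,\chi_1\in C_c^\infty(\mathbb R^{n-1})$ with $\chi=1$ near $\operatorname{supp}\chi_1$. For $N\in\mathbb N$ and $v\in\mathbb C$, define on $T_\alpha$
$$Z=\frac{2\pi}N\chi(y)\,\partial_\vartheta,\qquad V_v=N^{-a-1/2}\,\chi_1(y)\operatorname{Re}\big(ve^{\sqrt{-1}N\vartheta}\big)\,\partial_{y_1}.$$
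Define $Z'$ and $V_v'$ on $T_\alpha'$ by the same formulas with $b$ in place of $a$. Choose $N=N_\alpha$ so large that
$$\|Z\|_{a+b+i},\ \|Z'\|_{a+b+i},\ \|V_1\|_a,\ \|V_1'\|_b\le\frac1i,\qquad\|V_v\|_{a+1},\ \|V_v'\|_{b+1}\geq6|v|.\tag{4.1}$$

We have $[V_v,V_w]=0$ and $[Z,V_v]=V_{2\pi\sqrt{-1}v}$, and likewise on $T'_\alpha$. Hence the fields
$$\rho(\theta,v)=\theta Z+V_v+\theta Z'+V'_{v-\theta}\qquad(\theta\in\mathbb R,\ v\in\mathbb C)$$
form a three-dimensional metabelian Lie algebra. The corresponding group $H_\alpha$ consists of the maps $\exp\rho(0,v)\exp\rho(\theta,0)$.

This parametrization is a proper embedding. Indeed, $\theta$ is read off from the derivative of the angle of rotation at a point where $d\chi\ne0$. Then $v$ is read off from $\exp V_v$, and the flow of $\chi_1\partial_{y_1}$ leaves every compact set of diffeomorphisms as time tends to $\pm\infty$. So $H_\alpha$ is closed, $L(H_\alpha)=\operatorname{im}\rho$, and $\theta$ is a smooth homomorphism on $H_\alpha$.

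The field $Z+V_v$ is conjugate to $Z$ by some $\exp V_w$, and $\exp V_w$ commutes with $\exp Z$. Thus $\exp(Z+V_v)=\exp Z$, and likewise on $T_\alpha'$. Consequently
$$X_\alpha:=\rho(1,0)=Z+Z'-V_1'\qquad\text{and}\qquad Y_\alpha:=\rho(1,1)=Z+Z'+V_1$$
have the same exponential $z_\alpha$.

Let $H$ consist of all $g\in G$ which are the identity outside $\bigcup_\alpha(T_\alpha\cup T_\alpha')$ and agree on each $T_\alpha\cup T_\alpha'$ with an element of $H_\alpha$. This is a closed metabelian subgroup, and $X_\alpha,Y_\alpha\in L(H)$.

**4.2. Lemma** *Let $\gamma$ be the logarithmic derivative of a $C^1$-curve in $G$ which lies in $H$ and joins the identity to $z_\alpha$. Then, for some $t\in[0,1]$,*
$$\|\gamma(t)\|_{a+1,B_0}\geq2\qquad\text{or}\qquad\|\gamma(t)\|_{b+1,B_a}\geq2.$$

*Proof.* By Lemma 1.2, $\gamma(t)=\rho(\theta(t),v(t))$ on $T_\alpha\cup T_\alpha'$. We have $\int_0^1\theta(t)\,dt=\theta(z_\alpha)=1$, so $\theta(t)=1$ for some $t$. For this $t$, either $|v(t)|\geq\frac12$ or $|v(t)-1|\geq\frac12$. Apply (4.1). ∎

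*Proof of Theorem C.* Suppose that $H$ has a Lie group structure as in the theorem. Let $\kappa$ be a chart of $H$ with convex image and $\kappa(\mathrm{id})=0$. For $X$ near $0$ in $L(H)$, let $c(X)\in C([0,1],\mathfrak g)$ be the logarithmic derivative of $t\mapsto\kappa^{-1}(t\kappa(\exp X))$. Then $c$ is continuous, $c(0)=0$, and $c(X)$ depends only on $\exp X$.

For each $a$, choose a zero-neighborhood $W_a\subseteq\mathfrak g$ such that $c$ is defined on $W_a\cap L(H)$ and satisfies there
$$\sup_t\|c(X)(t)\|_{a+1,B_0}\le1.$$
There is $b(a)\in\mathbb N$ such that $W_a$ contains all fields supported in $B_0\cup B_a$ whose $C^{b(a)}$-norm is sufficiently small.

The seminorm $q=\sup_a\|\cdot\|_{b(a)+1,B_a}$ is continuous on $\mathfrak g$. Choose a zero-neighborhood $W_0\subseteq\mathfrak g$ such that $c$ is defined on $(W_0+W_0)\cap L(H)$ and satisfies there
$$\sup_tq(c(X)(t))\le1.$$
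There is $a\in\mathbb N$ such that $W_0$ contains all fields supported in $B_0$ whose $C^a$-norm is sufficiently small.

Take this $a$, and let $\alpha=(a,b(a),i)$ with $i$ large. By (4.1), we have $X_\alpha\in W_a$ and $Y_\alpha=V_1+(Z+Z')\in W_0+W_0$. So the curve $\gamma=c(X_\alpha)=c(Y_\alpha)$ satisfies
$$\|\gamma(t)\|_{a+1,B_0}\le1\qquad\text{and}\qquad\|\gamma(t)\|_{b(a)+1,B_a}\le1$$
for all $t$. This contradicts Lemma 4.2.

Finally, $\exp\colon L(H)\to G$ is smooth and has its image in $H$. If $H$ were initial, this map would be smooth into $H$, which we have just excluded. ∎

## A The Nash–Moser Step

We use the notation of the proof of Proposition 3.4. The argument is the classical iteration. We include it because our smoothing operators lose finitely many derivatives.

**A.1. Lemma** *The set of $\gamma\in C([0,1],\mathfrak h_m)$ which have a solution in $U\cap\mathfrak h_m$ is open.*

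*Proof.* Equip $\mathcal E=C([0,1],\mathfrak h_m)$ with the norms $|v|_k=\sup_t\|v(t)\|_k$. For $v\in\mathcal E$, put $X(t)=\int_0^tv(s)\,ds$. On the open set where $X$ stays in $U$, define $P(v)=\omega_Xv$. We have to show that the image of $P$ is open.

Let $g=\Phi\circ X$, $w\in\mathcal E$ and $\xi(t)=\int_0^tw(s)\,ds$. The Maurer–Cartan equation reads
$$\operatorname{Ad}(g)\,dP(v)w=\frac d{dt}\big(\operatorname{Ad}(g)\,\omega_X\xi\big).$$
Thus $dP(v)$ has the right inverse $J(v)\colon\mathcal E\to\mathcal E$ given by
$$J(v)e=\frac d{dt}\Big(\omega_{X(t)}^{-1}\operatorname{Ad}(g(t))^{-1}\int_0^t\operatorname{Ad}(g(s))e(s)\,ds\Big).$$

Only finitely many charts meet $K_m$. By (D3), (1.1) and the variational equations for flows, $\omega$, $\operatorname{Ad}(\Phi)^{\pm1}$ and their derivatives satisfy tame estimates in the sense of [Ham]. Lemma 3.2 (a) gives the same for $\omega^{-1}$.

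Fix $v_0$ in the domain of $P$. There are $d\in\mathbb N$ and a $|\cdot|_{2d}$-ball around $v_0$ on which
$$|P(v)|_k\le C_k(1+|v|_{k+d}),\qquad|J(v)e|_k\le C_k\big(|e|_{k+d}+|v|_{k+d}|e|_d\big),$$
$$|dP(v)w|_d\le C|w|_{2d},\qquad|d^2P(v)(w,w)|_d\le C|w|_{2d}^2.$$
We may take $d$ larger than the number $r$ in (D3). The operators $\Pi_\theta=\sum_{2^j\le\theta}\Delta_j$ preserve $\mathcal E$ and satisfy
$$|\Pi_\theta w|_l\le C\theta^{l-k+d}|w|_k\quad(l\geq k),\qquad|w-\Pi_\theta w|_l\le C\theta^{l-k+d}|w|_k\quad(k\geq l+d).$$

Given $\gamma\in\mathcal E$ and $\theta_0\geq2$, define
$$\theta_{\nu+1}=\theta_\nu^{3/2},\qquad e_\nu=\gamma-P(v_\nu),\qquad v_{\nu+1}=v_\nu+\Pi_{\theta_\nu}J(v_\nu)e_\nu.$$
Assume that the iterates so far lie in the ball and that $|e_\nu|_d\le1$. For $k\geq5d$ we have
$$|v_{\nu+1}|_k\le C_k\theta_\nu^{3d}(1+|v_\nu|_k+|\gamma|_k),$$
and therefore
$$|v_\nu|_k\le C_k\theta_\nu^{7d}(1+|\gamma|_k),\tag{A.1}$$
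with constants independent of $\theta_0$. Moreover, $|v_{\nu+1}-v_\nu|_{2d}\le C\theta_\nu^{3d}|e_\nu|_d$, and Taylor's formula gives
$$|e_{\nu+1}|_d\le C\theta_\nu^{6d}|e_\nu|_d^2+C_k\theta_\nu^{12d-k}(1+|\gamma|_k).\tag{A.2}$$

Choose $\theta_0$ large, and let $|\gamma-P(v_0)|_{32d}\le\theta_0^{-13d}$. Using (A.2) with $k=32d$, we see by induction that $|e_\nu|_d\le\theta_\nu^{-13d}$ and that the iterates stay in the ball.

If $|e_\nu|_d=O(\theta_\nu^{-\mu})$ with $\mu\geq13d$, then (A.2) with large $k$ improves $\mu$ to $\frac43\mu-4d$. Hence $|e_\nu|_d$ and $|v_{\nu+1}-v_\nu|_{2d}$ decay faster than every power of $\theta_\nu^{-1}$. Interpolation with (A.1) shows that $v_\nu$ converges in $\mathcal E$. The limit $v$ satisfies $P(v)=\gamma$. ∎
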